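\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}

\title{On the cohomology of Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula of Andreatta and Wi\'sniewski
for the Poincar\'e polynomial of a crepant resolution of a torus quotient.
It consists of computing a Jacobian determinant and inverting a triangular
matrix. The resolution is not assumed to be locally a product, and McKay
correspondence is a conclusion rather than a hypothesis. We also determine
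the coefficients in the formula and correct its indexing.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a Kummer surface consists of the invariant cohomology of
an abelian surface and of one class for each of the sixteen fixed points of
the involution. Thus each element of the group contributes the cohomology
of its own fixed locus. We prove directly that the same holds for the
Kummer construction of \cite{AW10}. The data are the following:
\begin{itemize}
\item $T=V/\Lambda$ is a compact complex torus of dimension $n$;
\item $G$ is a finite group of automorphisms of $T$ whose linear parts have
determinant $1$ and real characteristic polynomial;
\item $f:X\ra Y=T/G$ is a crepant resolution, not necessarily K\"ahler.
\end{itemize}
This includes the case of \cite{AW10}, where $T=A^r$ for an abelian variety
$A$ of dimension $d$ and $G<GL(r,\Z)$, with $G<SL(r,\Z)$ for odd $d$. It
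also includes all symplectic actions.

The main result of \cite{AW10}, the Principle closing its Section 3, writes
the Poincar\'e polynomial $P_X$ as a sum over the isotropy strata of $Y$,
with unspecified incidence coefficients. It has two hypotheses:

a) the resolution is locally a product along the strata;

b) McKay correspondence holds for its fibers.

\noindent
Assuming neither, we prove that
\begin{equation}\label{closed}
H^i(X,\Q)\simeq\bigoplus_{[g]}H^{\,i-\codim T^g}(T^g/C(g),\Q),
\end{equation}
where $[g]$ runs over the conjugacy classes of $G$ and $C(g)$ is the
centralizer. The Principle is a rearrangement of this sum, see Theorem
\ref{main}. One point in its statement needs repair: the correction terms
must be indexed by chains of strata. With pairs of strata and numerical
coefficients, as printed, it fails for the generalized Kummer eightfold
(Proposition \ref{pairs}).

\smallskip
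For projective $X$ the equality of Betti numbers in \eqref{closed} is known
by motivic integration, see \cite{Bat99}, \cite{DL02}, \cite{Yas04},
\cite{LP04}. For symplectic resolutions one can instead combine Kaledin's
McKay correspondence \cite{Kal02} with the decomposition theorem, in the
form given by de Cataldo and Migliorini \cite{dCM04}. The argument of
\cite{AW10} uses virtual Poincar\'e polynomials, hence the theory of
weights, and needs such results to verify b). We use none of these tools,
only basic facts about analytic sets and Poincar\'e duality.

The proof consists of two lemmas. Lemma \ref{relevant} matches fixed loci
with subvarieties of $X$. Its idea is due to Ito and Reid \cite{IR96} and,
for linear symplectic quotients, to Kaledin \cite{Kal02}. We replace their
valuations by the twisted arcs of \cite{DL02}, and the same computation
gives semismallness without a symplectic form. Lemma \ref{invert} says that
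the resulting correspondence is invertible. Correspondences of this kind
are constructed in \cite{dCM04} and inverted there by the decomposition
theorem; for Hilbert schemes, \cite{dCM02} uses cell decompositions and
known intersection numbers instead. Our main simplification is that
composition with the correspondence is unitriangular, which already forces
it to be invertible. Filtering correspondences by supports is familiar from
Springer theory \cite[Ch.~3]{CG97}, but we do not know an earlier instance
of this argument.

\smallskip
The proof is complete at the end of section \ref{computing}. Sections
\ref{elliptic} and \ref{surfaces} contain examples with $d=1$ and $d=2$. In
section \ref{fourfolds} we recover the three theorems of \cite{AW10} on
$4$-dimensional tori.

\section{Notation and preliminaries}

Homology and cohomology have rational coefficients. A subvariety is an
irreducible closed analytic subset, and ``general'' means outside a proper
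closed analytic subset.

\subsection{Groups and representations}
If a finite group $W$ acts on a space $Z$ then, as in \cite{AW10},
$P_{Z,W}=\sum_i H^i(Z)\,t^i$ is a polynomial with coefficients in the
representation ring of $W$, and $\mu_0$ replaces each coefficient by the
dimension of its invariants. Thus $\mu_0(P_{Z,W})=P_{Z/W}$.

For $g\in G$ write $V=V^g\oplus N_g$, where $N_g$ is the image of $g-1$,
and put $c(g)=\dim N_g$. Let $e^{2\pi i\theta_j}$, with $0<\theta_j<1$, be
the eigenvalues of $g$ on $N_g$. We denote by $u^\theta$ the operator on
$N_g$ with the same eigenvectors and with eigenvalues $u^{\theta_j}$. It is
a multivalued function of $u\in\C^*$, and it gets multiplied by $g$ when
$u$ goes once around $0$. Since the characteristic polynomial is real, the
$\theta_j$ are symmetric about $1/2$, so
\begin{equation}\label{age}
\det u^\theta=u^{c(g)/2}.
\end{equation}
This is the hard Lefschetz condition of \cite{Fer06}. As $\det g=1$, the
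number $c(g)$ is even.

\subsection{Crepant resolutions}
Let $\pi:T\ra Y$ be the quotient map, $Y^\circ$ the set of free orbits and
$X^\circ=f^{-1}(Y^\circ)$. A constant holomorphic volume form on $T$
descends to $Y^\circ$, and crepancy means that its pull-back extends to a
nowhere vanishing form on $X$. We call all these forms $\omega$. In
particular $X^\circ\ra Y^\circ$ is \'etale, hence an isomorphism.

\subsection{Correspondences}\label{corr}
Consider compact connected spaces $M_i$, each the quotient of a complex
manifold by a finite group, with holomorphic maps to $Y$. They satisfy
Poincar\'e duality, so homology classes $D$ on $M_1\times_YM_2$ and $D'$ on
$M_2\times_YM_3$ have a composition
$$D'\circ D={\rm pr}_{13*}\big((D\times M_3)\cap(M_1\times D')\big)
\in H_*(M_1\times_YM_3).$$
The intersection is taken in $M_1\times M_2\times M_3$. It is supported on
the set-theoretic intersection, and a generically transversal component has
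coefficient $1$. Composition is associative and the diagonals $\Delta$ are
units. These classes act on the cohomology of the inverse images of open
subsets of $Y$, compatibly with composition and restriction. See
\cite[2.6--2.7]{CG97}, and \cite[Ex.~16.1.13]{Ful98} for quotients.

A map $m:M\ra Y$ is \emph{semismall} if $2\dim Z\le\dim M+\dim m(Z)$ for
every subvariety $Z\subset M$, and $Z$ is \emph{relevant} if equality
holds. For $f$ the inequality reads $2\codim Z\ge\codim f(Z)$. A finite map
is semismall, and its only relevant subvariety is $M$.

Let $M_1$ and $M_2$ be semismall over $Y$. If a subvariety
$D\subset M_1\times_YM_2$ has images $Z_i\subset M_i$ and $S\subset Y$,
then its general fiber over $S$ shows that
$$\dim D\le\dim Z_1+\dim Z_2-\dim S\le\tfrac12(\dim M_1+\dim M_2).$$
Therefore
$$\Cor(M_1,M_2):=H_{\dim M_1+\dim M_2}(M_1\times_YM_2)$$
has a basis consisting of the subvarieties $D$ which attain this bound, and
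for these both $Z_i$ are relevant. The spaces $\Cor$ are closed under
composition. For disconnected spaces we take the direct sum over pairs of
components.

\section{Computing cohomology}\label{computing}

\subsection{Quotients}
The right hand side of \eqref{closed} is, up to shifts, the cohomology of
the inertia variety
$$J=\{(g,p)\in G\times T:\ gp=p\}/G=\coprod_{[g]}T^g/C(g).$$
It has a finite map $\nu:J\ra Y$, $[g,p]\mapsto\pi(p)$, whose fiber over
$\pi(p)$ is the set of conjugacy classes of the isotropy group $G_p$. Each
connected component $J_\alpha$ is a finite quotient of a component $L$ of
some $T^g$. We put $c_\alpha=c(g)=n-\dim J_\alpha$.

\subsection{Resolution}

\begin{lemma}\label{relevant}
The map $f$ is semismall, and there is a bijection
$J_\alpha\mapsto E_\alpha$ from the components of $J$ to the relevant
subvarieties of $X$. For each $\alpha$ there is a subvariety
$\Gamma_\alpha\subset J_\alpha\times_YX$ which maps bimeromorphically onto
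$E_\alpha$, and maps onto $J_\alpha$ with irreducible general fiber of
dimension $c_\alpha/2$.
\end{lemma}

\begin{proof}
Near a smooth point of a subvariety $E\subset X$ of codimension $k$ we use
coordinates $(z,w)\in\C^{n-k}\times\C^k$ in which $E=\{w=0\}$. We will
solve the equation
\begin{equation}\label{arcs}
f(z,uw)=\pi(p+u^\theta v),\qquad p\in T^g,\quad v\in N_g,\quad w\in\C^k,
\end{equation}
for small $u$, first for $(p,v)$ and then for $(z,w)$. In both cases,
pulling back $\omega$ at fixed $u$ and using \eqref{age} gives
\begin{equation}\label{jac}
u^k\cdot(\text{unit})\cdot dz\,dw=u^{c(g)/2}\,dp\,dv .
\end{equation}

\emph{From $X$ to $J$.} Let $E$ be any subvariety. Call $(z_0,w_0)$
\emph{good} if $(z,uw)\in X^\circ$ for all $(z,w,u)$ near $(z_0,w_0,0)$
with $u\ne0$. The other points form the normal cone of $X\setminus X^\circ$
along $E$, which has dimension less than $n$. So, over each point of a
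dense Zariski open set $E'\subset E_{\rm reg}$, the general $w$ is good.

Near a good point lift $f(z,uw)$, for $u\neq 0$, to a multivalued map $x$
into a small ball about a point $p_0\in T$ over $f(z_0,0)$. A turn of $u$
replaces $x$ by $gx$ for some $g\in G_{p_0}$. Write $x=p+u^\theta v$
according to $V=V^g\oplus N_g$. Then $p$ and $v$ are single valued, and
they extend holomorphically to $u=0$ because $x$ is bounded and
$\theta_j<1$. This solves \eqref{arcs}.

For $u=0$ we have $\pi(p)=f(z,0)$. Hence $\delta=\codim f(E)-c(g)\ge0$, and
along $u=0$ the map $p$ has rank at most $\dim f(E)=\dim T^g-\delta$. So
the matrix $\partial(p,v)/\partial(z,w)$ has corank at least $\delta$
there, and its determinant is divisible by $u^\delta$. By \eqref{jac},
$$2k\ \ge\ c(g)+2\delta\ =\ \codim f(E)+\delta .$$
Thus $f$ is semismall. If $E$ is relevant then $\delta=0$ and $2k=c(g)$,
so by \eqref{jac} the map $(z,w,u)\mapsto(p,v,u)$ is a local isomorphism.

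The point $[g,p_0]\in J$ does not depend on the lift. It does not depend on
the coordinates, since a change of them induces an isomorphism
$(z,w,u)\mapsto(z',w',u)$. It does not depend on $w_0$, since the good
$w_0$ form a connected set and $\nu$ is finite. We obtain a holomorphic map
$\tau_E:E'\ra J$ over $Y$.

\emph{From $J$ to $X$.} Let $J_\alpha$ be the image of a component $L$ of
$T^g$. The right hand side of \eqref{arcs} is a single valued holomorphic
map $L\times N_g\times\C\ra Y$ whose image meets $Y^\circ$. It lifts to a
meromorphic map $\varphi$ to $X$, which is holomorphic in codimension one.
So $e(p,v)=\varphi(p,v,0)$ is defined on a dense Zariski open set
$U\subset L\times N_g$. Let $E_\alpha$ be the Zariski closure of $e(U)$. It
is irreducible and $f(E_\alpha)=\pi(L)$.

Near a general point of $U$, in coordinates adapted to $E_\alpha$, we have
$\varphi=(z,uw)$ with $z,w$ holomorphic in $(p,v,u)$. This solves
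\eqref{arcs} again, and now \eqref{jac} gives
$2k\le c(g)=\codim f(E_\alpha)$. By semismallness equality holds. So
$E_\alpha$ is relevant and $(p,v,u)\mapsto(z,w,u)$ is a local isomorphism.
It takes general points to good points, whence
\begin{equation}\label{inverse}
\tau_{E_\alpha}(e(p,v))=[g,p]\quad\text{on a dense subset of }U.
\end{equation}
In particular $E_\alpha$ determines $\alpha$.

\emph{Conclusion.} Let $E$ be relevant. As $E'$ is connected, $\tau_E$ maps
it into one $J_\alpha$. Suppose that $\tau_E(z_0)=[g,p_0]$ with $p_0\in L$.
Inverting the local isomorphism of the first step, we find $(p_0,v_0)\in U$
with $e(p_0,v_0)=z_0$, and $e$ maps a neighborhood of this point onto a
neighborhood of $z_0$ in $E$. Hence $E=E_\alpha$ by the identity theorem,
and
\begin{equation}\label{fiber}
\tau_E^{-1}[g,p_0]\subset e\big(U\cap(\{p_0\}\times N_g)\big).
\end{equation}
Let $\Gamma_\alpha$ be the closure of the graph of $\tau_E$. Since $\nu$ is
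finite, it is an irreducible component of $J_\alpha\times_YE$,
bimeromorphic to $E$. By \eqref{inverse} it contains $([g,p],e(p,v))$ for
all $(p,v)\in U$, so it maps onto $J_\alpha$. Its general fiber has
dimension $c_\alpha/2$ and contains the fiber of $\tau_E$ as a dense
subset. By \eqref{fiber} it is then the closure of a holomorphic image of a
connected manifold, so it is irreducible.
\end{proof}

\begin{lemma}\label{invert}
The correspondence $\Gamma=\sum_\alpha\Gamma_\alpha\in\Cor(J,X)$ has a
two-sided inverse in $\Cor(X,J)$.
\end{lemma}

\begin{proof}
Let $M$ be $X$ or a component of $J$. We claim that
\begin{equation}\label{compose}
\Gamma\circ-\ :\ \Cor(M,J)\ra\Cor(M,X)
\end{equation}
is bijective.

First we match the bases. A basis element $D\subset M\times_YJ_\alpha$ maps
onto $J_\alpha$, by \ref{corr}. Since the general fiber of
$\Gamma_\alpha\ra J_\alpha$ is irreducible, the space
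$D\times_{J_\alpha}\Gamma_\alpha$ has a unique component $\widetilde D$
dominating $J_\alpha$. It dominates both factors and has dimension
$\dim D+c_\alpha/2=(\dim M+n)/2$. As $\Gamma_\alpha\ra E_\alpha$ is
bimeromorphic, $\widetilde D$ maps bimeromorphically onto a basis element
$D^+\subset M\times_YX$ lying over $E_\alpha$.

Conversely, a basis element of $\Cor(M,X)$ maps onto a relevant subvariety
of $X$, that is, onto a unique $E_\alpha$. Take its strict transform in
$M\times_Y\Gamma_\alpha$ and let $D$ be the image of this in
$M\times_YJ_\alpha$. The dimension drops by at most $c_\alpha/2$, so $D$ is
a basis element and the strict transform is $\widetilde D$. Thus
$D\mapsto D^+$ is a bijection of bases, and it preserves images in $Y$.

Now $D\times X$ and $M\times\Gamma_\alpha$ meet in
$D\times_{J_\alpha}\Gamma_\alpha$. They are transversal at a general point
of $\widetilde D$, because $\Gamma_\alpha\ra J_\alpha$ is a submersion
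there. All other components lie over proper subvarieties of
$\nu(J_\alpha)$. Therefore
$$\Gamma\circ D=D^++(\text{a combination of basis elements with smaller
image in }Y).$$
So the matrix of \eqref{compose} is unitriangular, which proves the claim.

Surjectivity for $M=X$ gives $\Gamma'$ with $\Gamma\circ\Gamma'=\Delta_X$.
Then $\Gamma\circ(\Gamma'\circ\Gamma)=\Gamma\circ\Delta_J$, and injectivity
for the components of $J$ gives $\Gamma'\circ\Gamma=\Delta_J$.
\end{proof}

It remains to introduce the notation for strata. A \emph{flat} is a
component of the fixed locus of a subgroup of $G$. The smallest flat
through $p$ is a component of $T^{G_p}$, and its pointwise stabilizer is
$G_p$. So the $G$-orbits of flats correspond to the components $K$ of the
strata $Y([H])$ of orbits with isotropy conjugate to $H$. For each $K$
choose a flat $A_K$ with $\pi(A_K)=\overline K$ and with pointwise
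stabilizer $H$.

For a chain of flats $\sigma=(L_0\supsetneq\dots\supsetneq L_k)$ with
$L_0=A_K$, let $G_\sigma$ be the subgroup preserving every member, and put
$W_\sigma=G_\sigma/H$. For $k=0$ this is the group $W_K$ of \cite{AW10}.
For $W<W_K$ let $P_{H,W}$ be the permutation representation of $W$ on the
conjugacy classes of $H$, with the class of $g$ in degree $c(g)$. Put
$$Q_\sigma=\mu_0(P_{L_k,W_\sigma}\cdot P_{H,W_\sigma}).$$

\begin{theorem}\label{main}
Let $f:X\ra T/G$ be as in the introduction.
\begin{enumerate}
\item[(i)] The correspondence $\Gamma$ induces the isomorphism
\eqref{closed}.
\item[(ii)] McKay correspondence holds: over $K\subset Y([H])$ the
cohomology of the fibers of $f$ is the graded local system associated with
$P_{H,W_K}$.
\item[(iii)] The Poincar\'e polynomial of $X$ is
$$\sum_{[H]}\ \sum_{K\subset Y([H])}\Big[
\mu_0(P_{A_K,W_K}\cdot P_{H,W_K})
-\sum_\sigma(-1)^{k-1}\mu_0(P_{L_k,W_\sigma}\cdot P_{H,W_\sigma})\Big],$$
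where $\sigma$ runs over the $W_K$-orbits of chains
$A_K\supsetneq L_1\supsetneq\dots\supsetneq L_k$ with $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{invert}, for open $\Omega\subset Y$ we have isomorphisms
$$H^i(f^{-1}\Omega)\simeq\bigoplus_\alpha
H^{i-c_\alpha}(J_\alpha\cap\nu^{-1}\Omega),$$
compatible with restriction. Taking $\Omega=Y$ gives (i). Passing to
sheaves gives $R^if_*\Q\simeq\bigoplus_{c_\alpha=i}\nu_*\Q_{J_\alpha}$,
whose restriction to $K$ is (ii).

The expression in (iii) is $\sum(-1)^kQ_\sigma$, summed over the $G$-orbits
of all chains with $k\ge0$. Splitting $P_{H,W_\sigma}$ into orbits and
applying Frobenius reciprocity turns it into
$$\sum_{(g,\sigma)}(-1)^k\,t^{c(g)}\,P_{L_k/(G_\sigma\cap C(g))},$$
summed over the $G$-orbits of pairs with $L_0\subset T^g$. Let $L$ be the
component of $T^g$ containing $L_0$. Insert $L$ at the head of $\sigma$ if
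$L_0\ne L$, and delete it if $L_0=L$ and $k\ge1$. This $G$-equivariant
involution preserves $L_k$ and $G_\sigma\cap C(g)$, and changes the sign.
Only the pairs with $\sigma=(L)$ survive. They add up to
$\sum_\alpha t^{c_\alpha}P_{J_\alpha}$, which is $P_X$ by (i).
\end{proof}

The last cancellation is the usual one behind P.~Hall's formula for a
M\"obius function.

Part (iii) is the Principle of \cite{AW10}. Indeed, by (ii) the polynomial
$P_{H,W}$ is the equivariant Poincar\'e polynomial of the fiber, as it is
there. The flat $L_k$ dominates a component
$K'\subset\overline K\cap Y([H'])$ with $[H']\succ[H]$. For $T=A^r$ the
polynomial $P_{L_k,W_\sigma}$ is the one written $(1+t)^{2d\eta}$ there,
where $\eta$ is the action of $W_\sigma$ on the subspace of $\C^r$ fixed by
the pointwise stabilizer of $L_k$. The incidence coefficient $a_{K;K'}$ is
$(-1)^{k-1}$, with $K'$ listed once for each chain leading to it, and
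$W_{K;K'}$ is the stabilizer $W_\sigma$ of that chain.

\section{Building upon elliptic curves: $d=1$}\label{elliptic}

In computations it is quicker to use \eqref{closed}, which involves no
incidences. Let the rotation group of the cube act on $A^3$, so that
$P_Y=1+t^2+4t^3+t^4+t^6$. There are four nontrivial classes, all with
$c(g)=2$.
\begin{center}
\begin{tabular}{lcl}
$g$&curves in $T^g$&$T^g/C(g)$\\
half turn about a coordinate axis&16&10 copies of $\bP^1$\\
half turn about the axis $(1,1,0)$&4&4 copies of $\bP^1$\\
rotation of order 4&4&4 elliptic curves\\
rotation of order 3&1&1 elliptic curve
\end{tabular}
\end{center}
Hence, in agreement with \cite[4.3]{AW10},
$$P_X=P_Y+14\,t^2(1+t^2)+5\,t^2(1+t)^2=1+20t^2+14t^3+20t^4+t^6.$$

\section{Building upon abelian surfaces: $d=2$}\label{surfaces}

Let $A$ be an abelian surface, so $P_A=(1+t)^4$, and let $B=1+6t^2+t^4$ be
the Poincar\'e polynomial of $A/\pm1$. Let $S_{r+1}$ permute the
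coordinates of $T=\{x\in A^{r+1}:\sum x_i=0\}$, and let $X$ be the
generalized Kummer variety. For $r=3$ formula \eqref{closed} reads
$$P_X=P_Y+t^2P_AB+t^4(P_A+16B)+256\,t^6,$$
which is the polynomial found in \cite[Sect.~5]{AW10}. The next case shows
that $W_{K;K'}$ cannot be taken to be the stabilizer of just the two ends
of a chain, whatever numbers $a_{K;K'}$ are chosen.

\begin{proposition}\label{pairs}
For $r=4$ the polynomial $P_X-\sum_K\mu_0(P_{A_K,W_K}\cdot P_{H,W_K})$ is
not a linear combination of the $Q_\sigma$ with
$\sigma=(L_0\supsetneq L_1)$.
\end{proposition}

\begin{proof}
Flats of positive dimension correspond to partitions of a five element set
into at least two blocks. We list the $Q_\sigma$ with $k\ge1$ according to
the type of $L_k$.
\begin{itemize}
\item Type $(2,1,1,1)$ gives a single polynomial, of degree $12$.
\item For $L'$ of type $(2,2,1)$ there are three orbits of chains:
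$T\supsetneq L'$, $L\supsetneq L'$ and $T\supsetneq L\supsetneq L'$, with
$L$ of type $(2,1,1,1)$. Only the stabilizer of the first can exchange the
two blocks of size two. So they give $P_AB$, $(1+t^2)P_A^2$ and $P_A^2$.
\item Type $(3,1,1)$ gives $P_AB$ or $(1+t^2)P_AB$.
\item Types $(4,1)$ and $(3,2)$ give $P_A$ times an even polynomial of
degree at most $4$.
\item Points give even polynomials of degree at most $6$.
\end{itemize}
The term $P_A^2$ occurs exactly once in Theorem \ref{main}(iii), and it has
$k=2$. If the proposition failed, $P_A^2$ would be a combination of the
other polynomials in the list. The one of degree $12$ cannot take part, so
$$P_A^2=\gamma\,(1+t^2)P_A^2+P_A\,q+s,$$
with $\gamma$ constant and $q,s$ even of degree at most $6$. Then $s$ is
divisible by $(1+t)^4$, hence by $(1-t^2)^4$, so $s=0$. Dividing by $P_A$
and taking odd parts gives $1=\gamma(1+t^2)$, which is absurd.
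\end{proof}

\section{Building upon a $4$-dimensional torus}\label{fourfolds}

In the symplectic case the next lemma is contained in \cite{Ver00}.

\begin{lemma}\label{junior}
If $T/G$ has a crepant resolution, then every nontrivial isotropy group
$G_p$ contains an element with $c(g)=2$.
\end{lemma}

\begin{proof}
Take $x\in X$ over $\pi(p)$. Suppose that $X\setminus X^\circ$ has
codimension at least $2$ at $x$. Then its complement in a small ball is
simply connected, so $f$ lifts there to a map into a ball about $p$, and
the lift extends over $x$. It preserves $\omega$, so it is a local
isomorphism. As $G_p\neq1$, this contradicts the injectivity of $f$ on
$X^\circ$. So $x$ lies on a prime divisor $E$ with $\codim f(E)\ge2$. By
Lemma \ref{relevant} we have $E=E_\alpha$ with $c_\alpha=2$, and
$\pi(p)\in\nu(J_\alpha)$.
\end{proof}

The fixed point counts below follow \cite[Sect.~6]{AW10}. Recall that an
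element with $c(g)=n$ has $|\det(1-g)|^2$ fixed points.

\begin{theorem}
Let $n=4$ and let $G$ act on $V$ by $\rho\oplus\rho^*$, where $\rho$ is a
$2$-dimensional reflection representation of one of the following groups.
\begin{enumerate}
\item[(i)] If $G$ is the binary tetrahedral group, then $T/G$ has no
crepant resolution.
\item[(ii)] If $G=S_3$, then every crepant resolution has
$$P_X=1+7t^2+8t^3+108t^4+8t^5+7t^6+t^8.$$
\item[(iii)] If $G$ is dihedral of order $8$, then every crepant resolution
has
$$P_X=1+23t^2+276t^4+23t^6+t^8.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Only the elements of order $3$ have $c(g)=2$. By Lemma \ref{junior},
each of the $256$ fixed points of the central involution would be fixed by
one of the four cyclic subgroups of order $6$. But each of these has only
$16$ fixed points.

In the other two cases $G$ is generated by reflections $s,s'$. By Lemma
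\ref{junior} the fixed points of $ss'$ are fixed by all of $G$. There are
$81$, respectively $16$, of them, and we take one as the origin. Since
$2T^s$ lies in the connected group $(1+s)T\subset T^s$, the component group
of $T^s$ is killed by $2$. The same holds for $s'$.

(ii) The number $m$ of components of $T^s$ is a power of $2$. Every
component of $T^s$ meets every component of $T^{s'}$ in the same number of
points, so $m^2$ divides $81$. Hence $m=1$, and \eqref{closed} gives
$P_X=P_Y+t^2(1+t)^4+81t^4$. Here
$$P_Y=\tfrac16\big((1+t)^8+3(1-t^2)^4+2(1-t+t^2)^4\big).$$

(iii) The reflections are $\pm s$ and $\pm s'$. By Lemma \ref{junior} the
group $T[2]$ is the union of its subgroups $T[2]^s$ and $T[2]^{s'}$. So it
equals one of them, say the first, and the second is $T^G$. Every component
of $T^s$ or $T^{s'}$ contains exactly $16$ points of $T[2]$ and is
preserved by $-1$. So there are $16+1$ components, and each contributes
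$t^2B$ to \eqref{closed}. The class of $ss'$ contributes $16$ points, and
the class of $-1$ contributes $16+240/2=136$ points. Hence
$P_X=P_Y+17t^2B+152t^4$. Here
\[P_Y=\tfrac18\big((1+t)^8+(1-t)^8+4(1-t^2)^4+2(1+t^2)^4\big).\qedhere\]
\end{proof}

\end{document}
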